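\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{alphcor}[alphthm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}^\infty}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\MUK}{\mathrm{MU}^{((K))}}
\newcommand{\BPK}{\mathrm{BP}^{((K))}}
\newcommand{\pic}{\mathrm{pic}}
\newcommand{\gl}{\mathrm{gl}_1}
\newcommand{\bgl}{\mathrm{bgl}_1}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Map}{Map}
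\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\title[Orientation orders of higher real $K$-theories]{Orientation orders of $2$-primary higher real $K$-theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group of automorphisms of a height $h$ Lubin-Tate spectrum $E_h$ at the prime $2$, and let $H\neq 1$ be a Sylow $2$-subgroup of its intersection with the small stabilizer group. We prove that the sum of $2^{h-1}|H|$ copies of any complex vector bundle, or of $2^h|H|$ copies of any real vector bundle, is $E_h^{hG}$-orientable. For $|H|>2$ the previous bound was doubly exponential in $h$. Ours is optimal up to a factor of $|H|/2$. For cyclic $H$ the complex bound is attained whenever the known period of $E_h^{hH}$ is minimal, and in particular through height $5$. For example, the complex orientation order of $E_4^{hC_8}$ is $64$.
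\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article asks how far the higher analogs of real $K$-theory are from having Thom isomorphisms. For $\mathrm{KO}$ the answer goes back to Atiyah-Bott-Shapiro \cite{ABS}. Spin bundles are orientable, and therefore so are twice any complex bundle and four times any real bundle. One height up, the string orientation of topological modular forms plays the same role \cite{AHR}. Beyond height $2$ no comparable geometric description is available, but one can still ask which multiples of a bundle are orientable. Such multiples make the homology of stunted projective spaces periodic in the position of the bottom cell, and they are an input to the detection of vector bundles in \cite{CHO}.

To state the problem, let $\Gamma$ be a formal group law of height $h\geq1$ over a perfect field $k$ of characteristic $p$. Let $E_h$ be its Lubin-Tate spectrum, on which $\mathbb{G}_h=\Aut(k,\Gamma)$ acts by maps of commutative ring spectra. Write $\mathbb{S}_h\leq\mathbb{G}_h$ for the subgroup acting trivially on $k$. The \emph{higher real $K$-theories} are the spectra $E_h^{hG}$ for finite $G\leq\mathbb{G}_h$. We define the \emph{complex orientation order} $\Theta_\C(h,G)$ to be the least $d\geq1$ such that $d\xi$ is $E_h^{hG}$-orientable for every complex vector bundle $\xi$. The \emph{real orientation order} $\Theta_\R(h,G)$ is defined in the same way.

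Most of what is known concerns groups of prime order. At $p=2$, the work of Kitchloo-Wilson and Kitchloo-Lorman-Wilson on Real Johnson-Wilson theories \cite{KW,KLW} combines with the Hahn-Shi Real orientation \cite{HS} to give
\[\Theta_\C(h,C_2)\mid 2^h\qquad\text{and}\qquad\Theta_\R(h,C_2)\mid 2^{h+1};\]
see \cite[Section~1]{BC}. For $h=f(p-1)$, Bhattacharya-Chatham prove that $\Theta_\C(h,C_p)$ divides $p^{p^f-1}$, and they conjecture that it equals $p^f$ \cite{BC}. The case $f=1$ is a theorem of Chatham \cite{Cha}.

The problem for arbitrary finite groups at $p=2$ was taken up by Duan-Li-Shi \cite[Section~8]{DLS}. Their bound is exponential in the filtration of the horizontal vanishing line of $E_h^{hG}$, and hence doubly exponential in $h$. Our main result shows that the true growth is singly exponential, and that enlarging $C_2$ to a bigger group costs no more than the index. From now on $p=2$.

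\begin{alphthm}[Corollary~\ref{upper}, Proposition~\ref{lower}]\label{thmA}
Let $G\leq\mathbb{G}_h$ be finite, and let $H$ be a Sylow $2$-subgroup of $G\cap\mathbb{S}_h$. If $H\neq1$, then
\[2^h\ \big|\ \Theta_\C(h,G)\ \big|\ 2^{h-1}|H|
\qquad\text{and}\qquad
2^{h+1}\ \big|\ \Theta_\R(h,G)\ \big|\ 2^{h}|H|.\]
\end{alphthm}

When $H=1$ the spectrum $E_h^{hG}$ is complex orientable. Otherwise $H$ is either $C_{2^n}$ with $2^{n-1}\mid h$, or $Q_8$ with $h\equiv2\bmod4$ \cite{Hew,Buj}. This gives the following.

\begin{alphcor}
For $H\neq 1$, both orientation orders are of the form $2^{h+O(\log h)}$, uniformly in $G$. If $h$ is not divisible by $4$, then Theorem~\ref{thmA} determines them up to a factor of at most $4$.
\end{alphcor}

For cyclic groups, it is the upper bound that we can show to be attained. Duan-Hill-Li-Liu-Shi-Wang-Xu prove that $E_h^{hC_{2^n}}$ is $2^{h+n+1}$-periodic \cite{DHL}. Any improvement of our complex bound would shorten this period.

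\begin{alphthm}[Proposition~\ref{sharp}, Theorem~\ref{exact}]\label{thmC}
In the situation of Theorem~\ref{thmA}, suppose $H=C_{2^n}$. If $E_h^{hH}$ is not $2^{h+n}$-periodic, then
\[\Theta_\C(h,G)=2^{h+n-1}.\]
This equality holds unconditionally for $h\leq5$.
\end{alphthm}

\begin{figure}[h]
\begin{tabular}{|c|c|c|c|}
\hline
$G$ & $h$ & $\Theta_\C(h,G)$ & Ref.\\
\hline\hline
$C_2$ & $\geq1$ & $2^h$ & \cite{KW,KLW,HS}\\ \hline
$C_4$ & $2$ & $8$ & Theorem~\ref{exact}\\ \hline
$C_4$ & $4$ & $32$ & Theorem~\ref{exact}\\ \hline
$C_8$ & $4$ & $64$ & Theorem~\ref{exact}\\ \hline
$C_{2^n}$ & $2^{n-1}m$ & divides $2^{h+n-1}$ & Theorem~\ref{cyclic}\\ \hline
$Q_8$ & $4m+2$ & divides $2^{h+2}$ & Theorem~\ref{quaternion}\\ \hline
\end{tabular}
\caption{Complex orientation orders at $p=2$.}
\end{figure}

We do not determine the exact order for every pair $(h,G)$. The remaining ambiguity is described in Section~\ref{conclusions}.

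Here is the method. Let $K'\leq K$ be cyclic $2$-groups of index two, and let $\sigma$ be the sign representation of $K/K'$. The norm turns an orientation of $\xi$ for $K'$ into an orientation of $\xi\otimes(1+\sigma)$ for $K$. This differs from $2\xi$ by $\xi\otimes(\sigma-1)$. The same observation, applied to trivial bundles over a point, underlies the periodicity theorems of \cite{HHR,DHL}. There the error term is removed by the slice differentials on the class $u_{2\sigma}$. Over an infinite-dimensional base no such formula is known, and the Leibniz rule alone costs a factor of $2$ for each page of the spectral sequence.

We instead regard the error term as an element of a relative Picard group. Using the comparison of Mathew-Stojanoska \cite{MS} between the units of a ring spectrum and the ring spectrum itself, we show in Section~\ref{picard} that multiplication by $2$ nearly \emph{doubles} the filtration of such an element. This requires the relation $[K/K']=2$. That relation, and a bound on the nilpotence of the Euler class of $\sigma$, come from Real bordism in Section~\ref{realbordism}.

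\subsection*{Notation \& conventions}
We abbreviate $E_h$ to $E$ and write $\mm$ for the maximal ideal of $\pi_0E$. Commutative means $\mathbb{E}_\infty$. A spectrum $Y$ with an action of a finite group $K$ is regarded as a cofree genuine $K$-spectrum, so that $\pi_V^KY=\pi_0F(S^V,Y)^{hK}$. We write $\rho_K$ for the real regular representation. For a cyclic $2$-group, $\sigma$ is the sign representation and $a_\sigma\colon S^0\to S^\sigma$ is its Euler class. The letter $\lambda$ denotes the real plane underlying a faithful complex character. The $2$-local sphere $S^\lambda$ does not depend on the choice of character. Finally, $L$ is the tautological line bundle over $\CP$.

\section{Twists of Lubin-Tate spectra}

In this section we recast orientability as the vanishing of an element in a Mackey functor. We then reduce the problem to one bundle and to $2$-groups.

\subsection{The twist of a vector bundle}\label{twists}
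Let $\pic(E)$ be the connective spectrum whose underlying space is the space $\Pic(E)$ of invertible $E$-modules. For a space $X$ and a finite $K\leq\mathbb{G}_h$, set
\[P_K(X)=\pi_0F(X_+,\pic(E))^{hK}.\]
These groups have restrictions and transfers in $K$. The $J$-homomorphism $\mathrm{ko}\to\pic(S^0)\to\pic(E)$ is a map of spectra, and it is equivariant for the trivial action on $\mathrm{ko}$. It induces homomorphisms
\[J_K\colon\mathrm{ko}^0(X\times BK)\to P_K(X)\]
that commute with restrictions and transfers.

\begin{defn}
For a vector bundle $\xi$ over $X$, put $\xi_0=\xi-\dim_\R\xi$. The \emph{twist} of $\xi$ is $[\xi]_K=J_K(\xi_0)$.
\end{defn}

The unit component of $\Pic(E)^{hK}$ is $B\mathrm{GL}_1(E^{hK})$. Hence $\xi$ is $E^{hK}$-orientable if and only if $[\xi]_K=0$ \cite{ABGHR}. For $K'\leq K$, the projection formula in $\mathrm{ko}$ gives
\begin{equation}\label{transfer}
\tr_{K'}^K[\xi]_{K'}=J_K\big(\xi_0\otimes\R[K/K']\big).
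\end{equation}

For a virtual representation $V$ of $K$, we call $V$ a \emph{periodicity} of $E$ if $J_K(V)=0$ in $P_K(\ast)$. This holds exactly when $\pi_V^KE$ contains a class whose underlying class is a unit. Such a class is itself a unit, since $E$ is cofree.

\subsection{Two reductions}

The first reduction is the splitting principle of Bhattacharya-Chatham.

\begin{prop}[{\cite[Section~2]{BC}}]\label{splitting}
Let $R$ be a commutative ring spectrum. If $dL$ is $R$-orientable, then so is $d\xi$ for every complex vector bundle $\xi$.
\end{prop}

\begin{lem}\label{sylow}
Let $G\leq\mathbb{G}_h$ be finite, and let $H$ be a Sylow $2$-subgroup of $G_0=G\cap\mathbb{S}_h$. A vector bundle is $E^{hG}$-orientable if and only if it is $E^{hH}$-orientable.
\end{lem}

\begin{proof}
One direction follows from the ring map $E^{hG}\to E^{hH}$. For the other, we may take the base $X$ to be pointed and connected. A class in $\pi_0F(X^{\xi_0},E)^{hK}$ has a \emph{residue} in $\pi_0E/\mm=k$, obtained by restricting to the base point and forgetting the action. It is a Thom class exactly when its residue is nonzero.

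The transfer $\pi_0\gl E\to\pi_0(\gl E)^{hH}=(\pi_0E^{hH})^\times$ raises residues to the power $|H|$. Since $k$ is perfect, every element of $k^\times$ is therefore the residue of a unit of $\pi_0E^{hH}$. The group $G/G_0$ acts faithfully on $k$, so some $c\in k$ has nonzero trace $\mathrm{Tr}_{G/G_0}(c)$. Rescale a Thom class $U$ for $H$ so that its residue is $c$. Then the additive transfer $\tr_H^GU$ has residue $[G_0:H]\,\mathrm{Tr}_{G/G_0}(c)$, which is nonzero.
\end{proof}

\section{Two relations from Real bordism}\label{realbordism}

Throughout this section, $K\leq\mathbb{S}_h$ is cyclic of order $2^n\geq2$, with generator $g$ and index two subgroup $K'$. We write $h=2^{n-1}m$, where $m$ need not be odd.

\subsection{The orientation}
The subgroup $C_2\leq K$ is generated by the formal inverse, so Hahn-Shi provide a Real orientation $\mathrm{MU}_\R\to E$ \cite{HS}. After composing with the Real Quillen idempotent, we may assume that it factors through $\mathrm{BP}_\R$ \cite{HK}. A cofree commutative ring has norms \cite[Theorem~2.4]{HM}. Applying $N_{C_2}^K$ therefore gives a unital $K$-map
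\[\phi\colon\MUK\to\BPK\to N_{C_2}^KE\to E.\]
Its underlying map is a map of homotopy ring spectra.

We use the following facts from \cite[Sections~5 and~6]{HHR} and \cite{HK}.
\begin{enumerate}
\item[(i)] The Mackey functor $\underline{\pi}_0\MUK$ is the constant Mackey functor $\underline{\Z}$.
\item[(ii)] Restriction $\pi^{C_2}_{j\rho_{C_2}}\MUK\to\pi^e_{2j}\MUK$ is an isomorphism for all $j$.
\item[(iii)] The $K$-spectrum $\BPK$ is connective, and $\Phi^K\BPK\simeq H\F_2$.
\end{enumerate}

\subsection{The transfer and the Euler class}

\begin{prop}\label{two}
We have $\tr_{K'}^K(1)=2$ in $\pi_0^KE$.
\end{prop}

\begin{proof}
By (i), this holds in $\pi_0^K\MUK$. Apply $\phi$.
\end{proof}

The next relation is implicit in the Slice Differentials Theorem \cite[Theorem~9.9]{HHR}. We give a direct argument that applies to every choice of $(k,\Gamma)$.

\begin{prop}\label{euler}
Let $e=2^n(2^m-1)+1$. Then $a_\sigma^e=0$ in $\pi_\star^KE$.
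\end{prop}

\begin{proof}
Put $j=2^m-1$. We first find a class in $\pi^K_{j\rho_K}\BPK$ that maps to a unit. Let $x$ be the complex orientation of the spectrum underlying $\MUK$ that comes from its first smash factor, and write
\[gx=x+b_1x^2+b_2x^3+\cdots,\qquad b_i\in\pi^e_{2i}\MUK.\]
The element $g$ is $k$-linear and has $2$-power order, so it acts trivially on $\pi_*E/\mm$. The image of this series over $\pi_*E/\mm$ therefore expresses the automorphism $g^{\pm1}$ of $\Gamma$ in a coordinate. In $\Z_2[g]\subset\End(\Gamma)$, the element $(g^{\pm1}-1)^{2^{n-1}}$ is a unit multiple of $2$. So the endomorphism $g^{\pm1}-1$ has height $m$, and the series reduces to $x+cx^{2^m}+\cdots$ with $c\neq0$. Hence $\phi(b_j)$ is a unit.

By (ii), $b_j$ lifts to a class $\bar b_j\in\pi^{C_2}_{j\rho_{C_2}}\MUK$. Let $z\in\pi^K_{j\rho_K}\BPK$ be the image of $N_{C_2}^K(\bar b_j)$. Up to sign, the class underlying this norm is a product of conjugates of $b_j$. Thus $z$ maps to a unit of $\pi_\star^KE$.

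It now suffices to show that the group $\pi^K_{j\rho_K}(S^{e\sigma}\wedge\BPK)$, which contains $a_\sigma^ez$, is zero. It is the middle term of an exact sequence whose outer terms are
\[\pi^K_{j\rho_K+1}\big(S^{\infty\sigma}/S^{e\sigma}\wedge\BPK\big)
\qquad\text{and}\qquad
\pi^K_{j\rho_K}\big(S^{\infty\sigma}\wedge\BPK\big).\]
The second is $\pi_j\Phi^K\BPK$, which vanishes by (iii). The complex $S^{\infty\sigma}/S^{e\sigma}$ has cells only in dimensions greater than $e$, while $S^{j\rho_K+1}$ has dimension $e$. Since $\BPK$ is connective, the first group vanishes as well.
\end{proof}

\section{Relative Picard groups for an involution}\label{picard}

Let $B$ be a commutative ring spectrum with an action of $C_2$, and let $\bgl B=\Sigma\gl B$. We study the group
\[U(B)=\pi_0(\bgl B)^{hC_2}.\]
Its elements are the $B$-modules with compatible $C_2$-action whose underlying module is free of rank one. We write the tensor product additively.

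\subsection{Doubling the filtration}

\begin{defn}
For $s\geq1$, let $U^s=U^s(B)$ be the image of $\pi_0(\tau_{\geq s}\bgl B)^{hC_2}$ in $U(B)$.
\end{defn}

Then $U^1=U(B)$, and $U^s/U^{s+1}$ is a subquotient of $H^s(C_2;\pi_s\bgl B)$. For $s\geq2$ the coefficient module is $\pi_{s-1}B$.

\begin{lem}\label{skeleton}
The subgroup $U^s$ is the kernel of the restriction
\[U(B)\to\pi_0F(S(s\sigma)_+,\bgl B)^{hC_2}.\]
\end{lem}

\begin{proof}
The sphere $S(s\sigma)$ is a free complex of dimension $s-1$, so every equivariant map from it to $\tau_{\geq s}\bgl B$ is null. Conversely, a class in the kernel factors through $EC_2/S(s\sigma)$, which has free cells in dimensions at least $s$. Its image in $\tau_{\leq s-1}\bgl B$ is then zero, so it lifts to $\tau_{\geq s}\bgl B$.
\end{proof}

We need the following result of Mathew-Stojanoska. For $r=1$ it is simply the identification of two Eilenberg-Mac Lane spectra.

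\begin{thm}[{\cite[Section~5.2]{MS}}]\label{log}
For $r\geq1$ there is an equivalence of spectra $\tau_{[r,2r-1]}\gl B\simeq\tau_{[r,2r-1]}B$, functorial in the commutative ring spectrum $B$.
\end{thm}

\begin{prop}\label{doubling}
Suppose that $\tr_e^{C_2}(1)=2$ in $\pi_0B^{hC_2}$. Then $2U^s\subseteq U^{2s-1}$ for all $s\geq2$. In particular, $2^iU^2\subseteq U^{2^i+1}$ for all $i\geq0$.
\end{prop}

\begin{proof}
The class $t=[C_2]$ in the Burnside ring acts naturally on $\pi_0Y^{hC_2}$, by $\tr\circ\res$, for every spectrum $Y$ with $C_2$-action.

The spectrum $(\tau_{<0}B)^{hC_2}$ has homotopy only in negative degrees, so $\pi_0(\tau_{\geq0}B)^{hC_2}=\pi_0B^{hC_2}$. By hypothesis, $2-t$ is zero in this ring. It therefore annihilates $\pi_0Y^{hC_2}$ for every equivariant $\tau_{\geq0}B$-module $Y$. Theorem~\ref{log} gives an equivariant equivalence
\[\tau_{[s,2s-2]}\bgl B\simeq\Sigma\tau_{[s-1,2s-3]}B,\]
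and the right-hand side is such a module.

Now let $x\in U^s$, and lift it to $\tilde x\in\pi_0(\tau_{\geq s}\bgl B)^{hC_2}$. The class $(2-t)\tilde x$ vanishes in the truncation above, so it lifts to $\tau_{\geq2s-1}\bgl B$. Thus $(2-t)x\in U^{2s-1}$. Finally $tx=0$, because $\res x$ lies in $\pi_0\bgl B=0$.
\end{proof}

\begin{rmk}
The numerology is that of the Kudo transgression: if a class first supports a $d_s$, then one expects its square to survive until $d_{2s-1}$. Without the hypothesis on the transfer, group cohomology gives only $2U^s\subseteq U^{s+1}$.
\end{rmk}

\subsection{The top of the filtration}

The vanishing of $a_\sigma^e$ does not force $U^e$ to vanish. For $B=\mathrm{KU}$ we have $a_\sigma^3=0$, while $\Sigma^4\mathrm{KU}$ is a nonzero element of $U^3$. However, a class in this last filtration is detected at a base point.

\begin{prop}\label{top}
Suppose that $a_\sigma^e=0$ in $\pi^{C_2}_\star B$. Let $\epsilon\colon B\to B'$ be an equivariant map of commutative rings that has an equivariant section by a commutative ring map. Assume that an element of $\pi_0B$ is a unit as soon as its image in $\pi_0B'$ is. Then $U^e(B)\to U(B')$ is injective.
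\end{prop}

\begin{proof}
Let $M$ represent an element of the kernel, and put $M'=B'\otimes_BM$ and $S=S(e\sigma)$. By Lemma~\ref{skeleton}, there is a class $u\in\pi_0^{C_2}F(S_+,M)$ whose value at each point of $S$ generates the underlying module of $M$. By assumption, there is also a generator $v\in\pi_0^{C_2}M'$. The classes $\epsilon(u)$ and $v|_S$ differ by a unit of $\pi_0^{C_2}F(S_+,B')$. Lifting this unit along the section and rescaling $u$, we may assume that $\epsilon(u)=v|_S$.

The cofiber sequence $S_+\to S^0\to S^{e\sigma}$ gives an exact sequence
\[\pi_0^{C_2}M\longrightarrow\pi_0^{C_2}F(S_+,M)\xrightarrow{\ \partial\ }\pi^{C_2}_{e\sigma-1}M,\]
and our normalization implies that $\epsilon(\partial u)=0$. Since $a_\sigma^e=0$, the boundary map $F(S_+,B)\to\Sigma^{1-e\sigma}B$ has a $B$-linear section. So there is a class $\theta\in\pi^{C_2}_{1-e\sigma}F(S_+,B)$ with $\partial(\theta z)=z$ for every $z\in\pi^{C_2}_{e\sigma-1}M$.

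It follows that $u-\theta\,\partial u$ is the restriction of some $u'\in\pi_0^{C_2}M$, and $\epsilon(u')|_S=v|_S$. Evaluating at a point of $S$ shows that the class underlying $\epsilon(u')$ generates $M'$. As $\epsilon$ detects units, the class underlying $u'$ generates $M$. Hence $u'\colon B\to M$ is an equivariant equivalence.
\end{proof}

\section{The orientation orders}

\subsection{Upper bounds}
Keep the notation $K'\leq K$, $h=2^{n-1}m$ and $e=2^n(2^m-1)+1$ of Section~\ref{realbordism}. We apply Section~\ref{picard} to the rings
\[B=F(\CP_+,E)^{hK'}\qquad\text{and}\qquad B'=E^{hK'},\]
with their residual actions of $K/K'\cong C_2$. The map $\epsilon$ is evaluation at the base point. It has a section, and it detects units because $\CP$ is connected. By Propositions~\ref{two} and~\ref{euler}, the remaining hypotheses of Propositions~\ref{doubling} and~\ref{top} hold in $B'$, and hence in $B$.

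The unit component of $\Map(\CP,\Pic(E))^{hK'}$ is $B\mathrm{GL}_1(B)$. Taking homotopy fixed points for $K/K'$, we get
\[U(B)=\ker\big(\res\colon P_K(\CP)\to P_{K'}(\CP)\big).\]

We begin with the known case $K=C_2$, for which this framework gives a short proof.

\begin{lem}\label{parity}
If $K=C_2$, then $U^s(B)=U^{s+1}(B)$ for all $s\geq2$ with $s\not\equiv3\bmod4$.
\end{lem}

\begin{proof}
We show that $H^s(C_2;\pi_{s-1}B)=0$. For even $s$ the coefficients vanish. Let $s\equiv1\bmod4$. The formal inverse acts on $\pi_{2i}E$ by $(-1)^i$, so $\pi_{s-1}B\cong\pi_0B$ as $C_2$-modules. It is thus enough to show that $H^1(C_2;\pi_0B)=0$. Here $\pi_0B=E_0[[x]]$, with the $E_0$-linear involution $x\mapsto\bar x=[-1](x)$.

By Weierstrass preparation, $E_0[[x]]$ is free on $1$ and $x$ over $A=E_0[[x\bar x]]$. Since $x\neq\bar x$, the ring of invariants is $A$, and so $\tau=x+\bar x$ lies in $A$. The element $\tau$ is nonzero modulo $2$, since otherwise $\Gamma$ would satisfy $[-1]=[1]$ and have infinite height. Suppose that $a+bx$, with $a,b\in A$, has trace $2a+b\tau=0$. As $A/2$ is a domain, $b=2c$ for some $c\in A$. Then $a=-c\tau$, and $a+bx=cx-c\bar x$ is a coboundary.
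\end{proof}

\begin{prop}\label{base}
We have $2^h[L]_{C_2}=0$.
\end{prop}

\begin{proof}
Since $E$ is complex orientable, $[L]_{C_2}$ lies in $U(B)$. The group $U^1/U^2$ is killed by $2$, so $2[L]_{C_2}\in U^2=U^3$. For $s\equiv3\bmod4$, Proposition~\ref{doubling} and Lemma~\ref{parity} give $2U^s\subseteq U^{2s-1}=U^{2s+1}$. By induction,
\[2^h[L]_{C_2}\in U^{2^{h+1}-1}=U^e.\]
This class vanishes at the base point, so it is zero by Proposition~\ref{top}.
\end{proof}

\begin{thm}\label{cyclic}
For $K=C_{2^n}\leq\mathbb{S}_h$ with $n\geq1$, we have $2^{h+n-1}[L]_K=0$.
\end{thm}

\begin{proof}
We induct on $n$, starting from Proposition~\ref{base}. Let $n\geq2$ and $N=2^{h+n-2}$, so that $N[L]_{K'}=0$. By \eqref{transfer},
\[2[L]_K=\tr_{K'}^K[L]_{K'}-y,\qquad\text{where}\quad y=J_K\big(L_0\otimes(\sigma-1)\big).\]
It remains to prove that $Ny=0$.

The class $y$ restricts to zero on $K'$, so it lies in $U(B)$. Moreover, $\sigma\otimes\C$ is equivariantly trivial as a complex line bundle over its own unit sphere $S(2\sigma)$. Since $L_0$ is a virtual complex bundle, $L_0\otimes_\R\sigma=L_0\otimes_\C(\sigma\otimes\C)$ becomes isomorphic to $L_0$ over $\CP\times S(2\sigma)_{hK}$. Thus $y\in U^2$ by Lemma~\ref{skeleton}, and $Ny\in U^{N+1}$ by Proposition~\ref{doubling}.

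As $n\geq2$, we have $h\geq2m$. Therefore
\[N=2^n\cdot2^{h-2}\geq2^n\cdot4^{m-1}\geq2^n(2^m-1)=e-1,\]
where the last inequality is $(2^{m-1}-1)^2\geq0$. So $Ny\in U^e$. The virtual bundle $L_0$ is zero at the base point, and Proposition~\ref{top} gives $Ny=0$.
\end{proof}

\begin{thm}\label{quaternion}
For $Q_8\leq\mathbb{S}_h$, we have $2^{h+2}[L]_{Q_8}=0$.
\end{thm}

\begin{proof}
Let $K_1,K_2,K_3$ be the cyclic subgroups of order $4$. The representations
\[\R^2\oplus\R[Q_8/C_2]\qquad\text{and}\qquad\bigoplus_{i=1}^3\R[Q_8/K_i]\]
are isomorphic, since each is the sum of three trivial lines and the three sign representations. By \eqref{transfer},
\[2[L]_{Q_8}=\sum_{i=1}^3\tr_{K_i}^{Q_8}[L]_{K_i}-\tr_{C_2}^{Q_8}[L]_{C_2}.\]
By Theorem~\ref{cyclic}, each term on the right is killed by $2^{h+1}$.
\end{proof}

\begin{cor}\label{upper}
For $G$ and $H\neq1$ as in Theorem~\ref{thmA}, $\Theta_\C(h,G)$ divides $2^{h-1}|H|$ and $\Theta_\R(h,G)$ divides $2^h|H|$.
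\end{cor}

\begin{proof}
The group $H$ is cyclic or $Q_8$, so $2^{h-1}|H|\cdot L$ is $E^{hH}$-orientable by the two preceding theorems. Lemma~\ref{sylow} and Proposition~\ref{splitting} give the complex statement. The real statement follows, since $2\xi=\xi\otimes\C$ for a real bundle $\xi$.
\end{proof}

\subsection{Lower bounds}
Our lower bounds come from comparing orientations with periodicities.

\begin{lem}\label{diagonal}
Let $V$ be a representation of a finite group $K\leq\mathbb{G}_h$. If the associated bundle over $BK$ is $E^{hK}$-orientable, then $|V|-V$ is a periodicity of $E$.
\end{lem}

\begin{proof}
Restriction along the diagonal $BK\to BK\times BK$ defines a homomorphism $P_K(BK)\to P_K(\ast)$. It sends the twist of this bundle to $J_K(V-|V|)$.
\end{proof}

The periodicities in the literature are stated for various forms of $E$, so we check that the form is irrelevant. Compare \cite[Section~4.2]{Mor}.

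\begin{lem}\label{forms}
Let $K=C_{2^n}$ and $V\in\mathrm{RO}(K)$. Whether $V$ is a periodicity of $E_h$ is independent of $(k,\Gamma)$ and of the embedding $K\to\mathbb{S}_h$.
\end{lem}

\begin{proof}
Let $k\subset k'$ be perfect fields, with Lubin-Tate spectra $E\to E'$. Periodicities of $E$ are periodicities of $E'$. For the converse, write
\[E'\simeq L_{\mathrm{K}(h)}\big(E\otimes_{S_{W(k)}}S_{W(k')}\big)\]
in terms of spherical Witt vectors \cite[Section~5.2]{Lur}, with $K$ acting through $E$. The $S_{W(k)}$-module $S_{W(k')}$ is the $2$-completion of the free module on a $k$-basis of $k'$. So each coordinate functional $k'\to k$ lifts to an equivariant $E$-linear map $E'\to E$. If a class in $\pi_V^KE'$ has underlying class nonzero modulo $\mm$, then so does its image under one of these maps.

We may therefore assume that $k$ is algebraically closed. The action of $K$ makes $\Gamma$ a formal $\Z_2[\zeta_{2^n}]$-module, and these are classified by their height \cite[Proposition~1.7]{Dri}.
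\end{proof}

We now list the results on periodicities that we use.
\begin{enumerate}
\item[(P1)] For $K=C_2$, the representation $d(1-\sigma)$ is a periodicity of $E_h$ if and only if $2^{h+1}\mid d$. Indeed, $1+\sigma$ is a periodicity \cite{HS}, and the suspension has order $2^{h+2}$ in the Picard group \cite{HLS}.
\item[(P2)] Let $K=C_{2^n}$ and $h=2^{n-1}m$, and let $\lambda_j$ be rotation by $\pi/2^j$. Then $\rho_K$ and $2^{2^jm+j}(2-\lambda_j)$, for $0\leq j\leq n-1$, are periodicities of $E_h$ \cite[Theorem~B]{DHL}.
\item[(P3)] Let $K=C_{2^n}$ with $n\geq2$, and let $V\in\mathrm{RO}(K/C_2)$. Then $|V|-V$ is a periodicity of the $K$-spectrum $E_h$ if and only if it is a periodicity of the $K/C_2$-spectrum $E_{h/2}$. This is \cite[Theorem~B]{MSZ}; see also \cite[Theorem~3.27]{QZ}.
\item[(P4)] For $K=C_4$, the spectrum $E_2$ has the periodicity $10-2\sigma-4\lambda$, and $E_4$ has the periodicity $36-4\sigma-16\lambda$. For $K=C_8$, the spectrum $E_4$ has the periodicity $100-12\sigma-12\lambda_1-32\lambda$. These are proved by Moreno Del Angel \cite[Section~4.3]{Mor}, building on the computations of \cite{BBHS,HSWX}. The orientations by quotients of $\BPK$ used there are constructed in \cite{QZ}.
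\end{enumerate}

\begin{prop}\label{lower}
For $G$ and $H\neq1$ as in Theorem~\ref{thmA}, $2^h$ divides $\Theta_\C(h,G)$ and $2^{h+1}$ divides $\Theta_\R(h,G)$.
\end{prop}

\begin{proof}
Restrict to $C_2\leq H$. Apply Lemma~\ref{diagonal} and (P1) to multiples of $\sigma\otimes\C$ and of $\sigma$.
\end{proof}

\begin{prop}\label{sharp}
Suppose $H=C_{2^n}$ with $n\geq1$, and $\Theta_\C(h,G)\neq2^{h+n-1}$. Then $2^{h+n-2}(2-\lambda)$ and $2^{h+n}$ are periodicities of the $H$-spectrum $E$.
\end{prop}

\begin{proof}
By Corollary~\ref{upper} the order divides $2^{h+n-2}$, and $n\geq2$ by Proposition~\ref{lower}. The first claim is now Lemma~\ref{diagonal}.

For the second, note that $\lambda_0=2\sigma$ and $\lambda_{n-1}=\lambda$. Up to $2$-local equivalence of representation spheres,
\[2^h\rho_H=2^{h+n}-\sum_{j=0}^{n-1}2^{h+j-1}(2-\lambda_j).\]
For $j\leq n-2$ we have $2^jm\leq h/2\leq h-1$, so the $j$th summand is a periodicity by (P2). The last summand is a periodicity by the first claim, and the left-hand side is one by (P2). Hence so is $2^{h+n}$.
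\end{proof}

\begin{thm}\label{exact}
If $h\leq5$ and $H=C_{2^n}$ with $n\geq1$, then $\Theta_\C(h,G)=2^{h+n-1}$.
\end{thm}

\begin{proof}
For $n=1$ the two bounds of Theorem~\ref{thmA} agree. Three cases remain. By Proposition~\ref{sharp}, it suffices in each case to show that $2^{h+n-2}(2-\lambda)$ is not a periodicity.

Let $h=2$ and $H=C_4$. If $4(2-\lambda)$ were a periodicity, then $2-2\sigma$ would be one by (P4). By (P3) it would also be a periodicity of the $C_2$-spectrum $E_1$, contradicting (P1).

Let $h=4$ and $H=C_4$. If $16(2-\lambda)$ were a periodicity, then $4-4\sigma$ would be one by (P4). By (P3) it would also be a periodicity of the $C_2$-spectrum $E_2$, again contradicting (P1).

Let $h=4$ and $H=C_8$. If $32(2-\lambda)$ were a periodicity, then $12(1-\sigma)+12(2-\lambda_1)$ would be one by (P4). By (P3), the $C_4$-spectrum $E_2$ would then have the periodicity $12(1-\sigma)+12(2-\lambda)$. It has the periodicities $4(1-\sigma)$ and $8(2-\lambda)$ by (P2). So it would have the periodicity $4(2-\lambda)$, which the first case excludes.
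\end{proof}

\subsection{Conclusions}\label{conclusions}
Three points are left open. For cyclic $H$, Proposition~\ref{sharp} reduces the exact value of $\Theta_\C(h,G)$ to the minimality of the period of $E_h^{hH}$, which we have not proved in general. For $H=Q_8$, Theorem~\ref{thmA} leaves three possible values for each order. Finally, $\Theta_\R(h,G)$ is either $\Theta_\C(h,G)$ or twice it. The second alternative holds for $H=C_2$, and our argument does not decide between them for larger groups.

\begin{quest}
Is $\Theta_\R(h,G)=\Theta_\C(h,G)$ whenever $|H|\geq4$?
\end{quest}

\end{document}
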